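\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Points of continuity of the Euler solution map]
{Points of continuity of the solution map of the Euler equations in H\"older spaces and generic isolation of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all initial data at which the solution map of the Euler equations is continuous in $C^{k,\alpha}$, for any $k\geq1$, $0<\alpha<1$, any dimension $n\geq 2$ and any fixed positive time within the lifespan. On $\R^n$ and $\T^n$ they are exactly the little H\"older data. In a smooth bounded domain they form a strictly larger, nonseparable space, in which the equations are well-posed in the sense of Hadamard. We also show that for an open and dense set of data the solution lies at a positive distance in $L^\infty_tC^{k,\alpha}_x$ from the set of all other solutions. Consequently the solution map is not Borel measurable on any open set.
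\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dependence on initial data for the Euler equations of an ideal fluid
\begin{align}\nonumber
&u_t+u\cdot\nabla u=-\nabla p,\qquad x\in\Omega\\ \label{E}
&\dv u=0,\qquad u\cdot\nu|_{\partial\Omega}=0\\ \nonumber
&u(0)=u_0 .
\end{align}
Here $n\geq2$ and $\Omega$ is $\R^n$, the torus $\T^n=\R^n/\mathbb Z^n$, or a bounded domain in $\R^n$ with $C^\infty$ boundary and outer unit normal $\nu$. Fix an integer $k\geq1$ and $0<\alpha<1$. Let $X$ be the Banach space of divergence free vector fields in $C^{k,\alpha}(\Ob)$ which are tangent to the boundary. By the classical theory each $u_0\in X$ generates a unique solution $u(t)=S_tu_0$, which is locally bounded in $X$ on a maximal interval $[0,T(u_0))$; see \cite{BF,Ch,Ka,BCD}.

Continuous dependence holds in Sobolev spaces, by Ebin and Marsden \cite{EM}, and in the Besov spaces $B^s_{p,q}$ with $s>1+n/p$ and $q<\infty$, by Guo, Li and Yin \cite{GLY}. It is not uniform, see Himonas and Misio{\l}ek \cite{HM}, Inci \cite{In} and Bourgain and Li \cite{BL}. The H\"older case is different. Misio{\l}ek and Yoneda \cite{MY} used shear flows to show that the solution map is not continuous from $C^{1,\alpha}(\R^3)$ to $L^\infty_tC^{1,\alpha}_x$. They also proved Hadamard well-posedness in the little H\"older space $c^{1,\alpha}(\R^n)$, $n=2,3$, for compactly supported or decaying vorticity. Li and Yu \cite{LY} constructed points of discontinuity in $B^s_{p,\infty}$, $s>1+n/p$, and hence in $C^{k,\alpha}$, on $\R^n$ and $\T^n$. Their data are lacunary series of the kind used by Cheskidov and Shvydkoy \cite{CS}, and their lower bound holds along a sequence of times tending to zero. Most recently Misio{\l}ek, Vu and Yoneda \cite{MVY} obtained discontinuity from a Galilean boost when the transported quantity fails to be little H\"older near one of its zeros and satisfies an alignment condition there.

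These results give examples and sufficient conditions. Our goal is a necessary and sufficient condition. Let $e$ be the identity map. We write $\phi\to e$ when $\phi$ runs through the $C^1$ diffeomorphisms of $\Ob$ and $\|\phi-e\|_{C^1}\to0$. Define
\begin{equation}\label{rho}
\mathcal R(F)=\limsup_{\phi\to e}\,[F\circ\phi-F]_\alpha,\qquad
\varrho(u)=\mathcal R(D^ku),\qquad
Y=\{u\in X:\varrho(u)=0\},
\end{equation}
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Then $\varrho$ is a continuous seminorm on $X$ and $Y$ is a closed subspace. We measure the jump of $S_T$ at $u_0$ by
$$
\mathcal J_T(u_0)=\limsup_{v_0\to u_0\ \text{in}\ X}\|S_Tv_0-S_Tu_0\|_{k,\alpha}.
$$

\begin{theorem}\label{main}
Let $u_0\in X$ and $0<T<T(u_0)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $u_0\in Y$;
\item[(b)] the map $S_T$ is continuous at $u_0$ in the norm of $X$;
\item[(c)] the solution map from $X$ to $L^\infty([0,T],X)$ is continuous at $u_0$.
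\end{enumerate}
Moreover, $C^{-1}\varrho(u_0)\leq\varrho(u(T))\leq C\varrho(u_0)$ and
\begin{equation}\label{jump}
\frac1{2n}\,\varrho(u(T))\leq\mathcal J_T(u_0)\leq\varrho(u(T)),
\end{equation}
with equality on the right if $\Omega=\R^n$ or $\T^n$. The constant $C$ depends only on $\Omega,k,\alpha,T$ and $\sup_{[0,T]}\|u(t)\|_{k,\alpha}$. If $u_0\in Y$ then $u\in C([0,T],Y)$, so that \eqref{E} is locally well-posed in $Y$ in the sense of Hadamard.
\end{theorem}

The space $Y$ is sensitive to the presence of a boundary.

\begin{theorem}\label{space}
\begin{enumerate}
\item[(i)] If $\Omega=\R^n$ or $\T^n$ then $Y=X\cap c^{k,\alpha}$.
\item[(ii)] If $\Omega$ is a bounded domain then $u\in X$ belongs to $Y$ if and only if $\|u\circ\zeta_s-u\|_{k,\alpha}\to0$ as $s\to0$ for the flow $\zeta_s$ of every smooth vector field tangent to $\partial\Omega$. In this case $Y$ is nonseparable and strictly contains $X\cap c^{k,\alpha}$.
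\end{enumerate}
\end{theorem}

Thus in a bounded domain there is well-posedness in a space in which smooth fields are not dense. Our last theorem shows that for generic data continuity fails along every nontrivial sequence of perturbations.

\begin{theorem}\label{isolated}
There is a $1$-Lipschitz function $m:X\to[0,\infty)$, positive on an open and dense set, such that for any two distinct $u_0,v_0\in X$ and any $0<T<\min(T(u_0),T(v_0))$ we have
$$
\|u-v\|_{L^\infty([0,T],X)}\geq m(u_0).
$$
\end{theorem}

\begin{cor}\label{Borel}
Let $T>0$. Every nonempty open subset of $\{u_0\in X:T(u_0)>T\}$ contains a ball which the solution map sends injectively onto a uniformly discrete subset of $L^\infty([0,T],X)$. The solution map is not Borel measurable on this ball.
\end{cor}

\begin{remark}
Without a boundary the lower bound in \eqref{jump} comes from a Galilean boost, an idea taken from \cite{BL,MVY}. The main difficulty is the bounded domain, where there are no boosts and $T$ may lie beyond conjugate points of the Lagrangian flow. There we use scaling to turn continuity in the data into continuity in time of all nearby solutions. We then show that their velocities at time $T$ point in all admissible directions. The same argument covers finite energy data on $\R^n$, see the Appendix. Lipschitz dependence in Lagrangian variables goes back to \cite{EM}, and moving a single particle in order to separate solutions is the mechanism of \cite{In}.
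\end{remark}

\begin{remark}
We do not treat the remaining Besov spaces considered in \cite{LY}, and we do not claim that the constant $1/(2n)$ is sharp.
\end{remark}

Section \ref{setup} contains the basic estimates. Theorem \ref{isolated} is proved in Section \ref{sec:iso} and Theorem \ref{space} in Section \ref{sec:Y}. The proof of Theorem \ref{main} occupies Sections \ref{sec:wp} and \ref{sec:lower}.

\section{The basic setup: function spaces, pressure and diffeomorphisms}\label{setup}

We use the norms
$$
\|f\|_{j,\beta}=\|f\|_{C^j}+[D^jf]_\beta,\qquad [F]_\beta=\sup_{x\neq y}\frac{|F(x)-F(y)|}{|x-y|^\beta},
$$
where $|D^jf|$ is the Euclidean length of the array of all derivatives of order $j$. Functions on $\T^n$ are regarded as periodic functions on $\R^n$. The space $c^{k,\alpha}$ consists of those $f\in C^{k,\alpha}$ for which $\lambda(D^kf)=0$, where
$$
\lambda(F)=\lim_{r\to0}\ \sup_{0<|x-y|\leq r}\frac{|F(x)-F(y)|}{|x-y|^\alpha}.
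$$
In each of our domains $|f(x)-f(y)|\leq C\|Df\|_\infty|x-y|$. Applying this to $\phi-e$ gives
\begin{equation}\label{c0}
[F\circ\phi]_\alpha\leq(1+C\|D\phi-I\|_\infty)^\alpha[F]_\alpha .
\end{equation}
Suppose that $\phi$ ranges over diffeomorphisms of $\Ob$ with $\|\phi^{\pm1}-e\|_{k,\alpha}$ bounded. For $0\leq j\leq k$ and $0<\beta\leq\alpha$ we have
\begin{align}
\label{c1}&\|f\circ\phi\|_{j,\beta}\leq C\|f\|_{j,\beta},\qquad \|\phi^{-1}-e\|_{j,\beta}\leq C\|\phi-e\|_{j,\beta},\\
\label{c2}&\|f\circ\phi-f\|_{j,\beta}\leq C\|f\|_{j+1,\beta}\|\phi-e\|_{j,\beta},\\
\label{c3}&\|D^k(f\circ\phi)-(D^kf)\circ\phi\|_{0,\alpha}\leq C\|f\|_{k,\alpha}\|\phi-e\|_{k,\alpha}.
\end{align}
Indeed, \eqref{c1} and \eqref{c3} follow from the chain rule. For \eqref{c2} extend $f$ to $\R^n$ and write $f\circ\phi-f=\int_0^1Df(e+sa)\,a\,ds$ with $a=\phi-e$. By \eqref{c3}, uniformly for $f$ in bounded subsets of $C^{k,\alpha}$,
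\begin{equation}\label{c4}
\|f\circ\phi-f\|_{k,\alpha}=[(D^kf)\circ\phi-D^kf]_\alpha+o(1)\qquad\text{as }\|\phi-e\|_{k,\alpha}\to0.
\end{equation}

We next recall the standard facts about the pressure. We have $\nabla p=\Pi(u,u)$, where $\Pi$ is a symmetric bilinear operator on $X$. In a bounded domain $\Pi(u,v)=-Q(u\cdot\nabla v)$, where $Q$ is the Helmholtz projection onto gradients. It is bounded on $C^{j,\beta}(\Ob)$ for $j\geq0$ and $0<\beta<1$. On $\R^n$ and $\T^n$ we use the usual normalization
$$
\Pi(u,v)=-\nabla(\chi\Gamma)*\dv(u\cdot\nabla v)-\sum_{i,j}\nabla\partial_i\partial_j\big((1-\chi)\Gamma\big)*(u^iv^j),
$$
where $\Delta\Gamma$ is the Dirac mass and $\chi\in C_c^\infty$ equals $1$ near the origin. Integration by parts shows that this vanishes if $v$ is constant. In all cases
\begin{equation}\label{p1}
\curl\Pi(u,u)=0,\quad \dv\Pi(u,u)=-\tr\big((Du)^2\big),\quad \Pi(u,u)\cdot\nu=u\cdot D\nu\,u\ \text{ on }\partial\Omega,
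\end{equation}
where $\curl$ is the skew part of the gradient and $\nu$ is extended smoothly. The Schauder estimates give
\begin{equation}\label{p2}
\|\Pi(u,v)\|_{0,\beta}\leq C\|u\|_{0,\beta}\|v\|_{1,\beta},\qquad \|\Pi(u,u)\|_{k,\alpha}\leq C\|u\|_{k,\alpha}^2 .
\end{equation}
They also give, for $j\geq1$ and any vector field $g\in C^{j,\beta}(\Ob)$,
\begin{equation}\label{divcurl}
\|g\|_{j,\beta}\leq C\big(\|\dv g\|_{j-1,\beta}+\|\curl g\|_{j-1,\beta}+\|g\cdot\nu\|_{C^{j,\beta}(\partial\Omega)}+\|g\|_\infty\big).
\end{equation}
For these elliptic facts see \cite{ADN}, \cite[Chap.~7]{Mo} and \cite[Chaps.~6, 7]{CDK}.

We use the local existence theorem in the following form \cite{BF,Ch,Ka,BCD}. There are $c_0,C_0>0$ such that each $u_0\in X$ generates a unique solution for $|t|\leq c_0/\|u_0\|_{k,\alpha}$. It is continuous in time with values in $C^k$ and satisfies $\|u(t)\|_{k,\alpha}\leq C_0\|u_0\|_{k,\alpha}$. Since $C^{k,\alpha}$ norms of such functions are lower semicontinuous in $t$, their essential supremum over a nondegenerate interval equals their supremum.

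From now on $u,v$ are solutions on $[0,T]$ bounded by $M$ in $X$, and $\eta_t,\xi_t$ are their flows. Constants may depend on $M$ and $T$. All estimates also hold backward in time and from any initial time. The flows are diffeomorphisms of $\Ob$ with $\|\eta_t^{\pm1}-e\|_{k,\alpha}\leq C|t|$. Integrating $\partial_t(u\circ\eta)=-\Pi(u,u)\circ\eta$ and using \eqref{p2} and \eqref{c3}, we find
\begin{equation}\label{transport}
\big\|D^ku(t)\circ\eta_t\circ\eta_s^{-1}-D^ku(s)\big\|_{0,\alpha}\leq C|t-s|.
\end{equation}

\begin{lem}\label{stab}
Let $0<\beta,\gamma\leq\alpha$ and $0\leq t\leq T$.
\begin{enumerate}
\item[1.] We have $\|v(t)-u(t)\|_{0,\gamma}\leq C\|v_0-u_0\|_{0,\gamma}$.
\item[2.] Let $\zeta$ be a diffeomorphism of $\Ob$ with $\|\zeta^{\pm1}-e\|_{k,\alpha}\leq1$ and set $\phi_t=\xi_t\circ\zeta\circ\eta_t^{-1}$. Then for $1\leq j\leq k$
$$
\|\phi_t-e\|_{j,\beta}+\|v(t)\circ\phi_t-u(t)\|_{j,\beta}\leq C\big(\|\zeta-e\|_{j,\beta}+\|v_0\circ\zeta-u_0\|_{j,\beta}\big).
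$$
\item[3.] We have $\|v(t)-u(t)\|_{1,\beta}\leq C\|v_0-u_0\|_{1,\beta}+C\|v_0-u_0\|_{0,\gamma}^{\alpha-\beta}$. The last term can be omitted if $k\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $w=v-u$ solves $w_t+v\cdot\nabla w=-w\cdot\nabla u-\Pi(w,u+v)$. Part 1 follows by integrating along $\xi_t$ and applying \eqref{p2} and Gronwall's inequality.

For part 2 set $a=\phi-e$, $b=v\circ\phi-u$ and $g=\Pi(v,v)\circ\phi-\Pi(u,u)$. Then
$$
\partial_t(a\circ\eta)=b\circ\eta,\qquad \partial_t(b\circ\eta)=-g\circ\eta .
$$
By \eqref{c1} and Gronwall's inequality it suffices to show that $\|g\|_{j,\beta}\leq CN$, where $N=\|a\|_{j,\beta}+\|b\|_{j,\beta}$. The matrix $H=(D\Pi(v,v))\circ\phi$ is symmetric and bounded in $C^{k-1,\alpha}$. From \eqref{p1} we see that $\curl g$ is the skew part of $H\,Da$ and that
$$
\dv g=\tr(H\,Da)-\tr\big((Dv\circ\phi)^2-(Du)^2\big).
$$
Since $Dv\circ\phi-Du=Db-(Dv\circ\phi)Da$, both $\dv g$ and $\curl g$ are bounded by $CN$ in $C^{j-1,\beta}$. As $\phi$ preserves the boundary, on $\partial\Omega$ we have
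$$
g\cdot\nu=(\Pi(v,v)\circ\phi)\cdot(\nu-\nu\circ\phi)+(u+b)\cdot(D\nu\circ\phi)(u+b)-u\cdot D\nu\,u .
$$
This is bounded by $CN$ in $C^{j,\beta}$ by \eqref{c2} applied to $\nu$ and $D\nu$. Finally, $v-u=b-(v\circ\phi-v)$, so \eqref{p2} and \eqref{c2} give
$$
\|g\|_\infty\leq C\|a\|_\infty+\|\Pi(v-u,v+u)\|_\infty\leq C\|a\|_{0,\beta}+C\|b\|_{0,\beta}.
$$
Now apply \eqref{divcurl}.

For part 3 take $\zeta=e$ and $j=1$. It remains to estimate $\|v\circ\phi-v\|_{1,\beta}$. If $k\geq2$ it is at most $C\|a\|_{1,\beta}$ by \eqref{c2}. If $k=1$, write $D(v\circ\phi-v)=(Dv\circ\phi)Da+G$ with $G=Dv\circ\phi-Dv$. We have $\|G\|_\infty\leq C\|a\|_\infty^\alpha$ and $[G]_\alpha\leq C$, so $\|G\|_{0,\beta}\leq C\|a\|_\infty^{\alpha-\beta}$ by interpolation. Part 1 and the flow equations give $\|a\|_\infty\leq C\|v_0-u_0\|_{0,\gamma}$.
\end{proof}

\begin{lem}\label{life}
If $u$ is bounded in $X$ on $[0,T]$, then the solutions with data in some ball of $X$ about $u_0$ exist and are uniformly bounded in $X$ on $[0,T]$.
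\end{lem}

\begin{proof}
Let $M_0$ be a bound for $u$ and let $M=C_0(M_0+1)$. Suppose $v$ is bounded by $M$ on $[0,t]$. Part 2 of Lemma \ref{stab} with $\zeta=e$, together with \eqref{c0} and \eqref{c3}, gives $\|v(t)\|_{k,\alpha}\leq M_0+1$, provided $\|v_0-u_0\|_{k,\alpha}$ is small in terms of $M$ and $T$. Hence $v$ extends by a time step $c_0/(M_0+1)$ with the same bound $M$. Finitely many steps cover $[0,T]$.
\end{proof}

\section{Isolated solutions in $C^{k,\alpha}$}\label{sec:iso}

For $u\in X$ define
$$
m(u)=\inf_{x\in\Omega,\ |\theta|=1}\ \limsup_{y\to x,\ r\downarrow0}\frac{|D^ku(y+r\theta)-D^ku(y)|}{r^\alpha}.
$$
Clearly $|m(u)-m(v)|\leq[D^k(u-v)]_\alpha$, so the set $\{m>0\}$ is open.

\begin{proof}[Proof of Theorem \ref{isolated}]
Let $F=D^ku_0$, $G=D^kv_0$, $\phi_t=\xi_t^{-1}\circ\eta_t$ and $\delta=\|u-v\|_{L^\infty([0,T],X)}$. Composing $D^kv(t)-D^ku(t)$ with $\eta_t$ and using \eqref{c0} and \eqref{transport}, we get
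\begin{equation}\label{i1}
\limsup_{t\downarrow0}\,[G\circ\phi_t-F]_\alpha\leq\delta .
\end{equation}
Moreover $\phi_t=e+t(u_0-v_0)+o(t)$ uniformly on $\Ob$. Pick $x\in\Omega$ with $w=u_0(x)-v_0(x)\neq0$ and let $\theta=w/|w|$. Take any $y_j\to x$ and $r_j\downarrow0$ and set $y_{j,i}=y_j+ir_j\theta$. For fixed $i\geq1$ and $t=ir_j/|w|$ we have
$$
\phi_t(y_{j,0})=y_{j,i}+o(r_j),\qquad \phi_t(y_{j,1})=y_{j,i+1}+o(r_j).
$$
Hence \eqref{i1} yields
$$
\big|F(y_{j,1})-F(y_{j,0})-\big(G(y_{j,i+1})-G(y_{j,i})\big)\big|\leq(\delta+o(1))\,r_j^\alpha .
$$
Average over $i=1,\dots,K$. The increments of $G$ telescope, and we obtain
$$
\limsup_{j\to\infty}r_j^{-\alpha}|F(y_j+r_j\theta)-F(y_j)|\leq\delta+K^{\alpha-1}[G]_\alpha .
$$
Letting $K\to\infty$ gives $m(u_0)\leq\delta$.

It remains to prove density. Let $u_0\in X$ and $\eps>0$. Fix a smooth divergence free field $W$ with compact support in the open unit ball and $|D^kW(0)|=1$. Let $(x_j,\theta_j)$ be a dense sequence in $\Omega\times S^{n-1}$. Choose $0<r_j<1/4$ such that $\overline{B}(x_j,r_j)\subset\Omega$ and $r_{j+1}\leq qr_j$, where $q\leq1/2$ is fixed below. Set
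$$
W_j(x)=r_j^{k+\alpha}W\Big(\frac{x-x_j}{r_j}\Big),\qquad
L_jf=\frac{D^kf(x_j+r_j\theta_j)-D^kf(x_j)}{r_j^\alpha},
$$
where $W_j$ is periodized if $\Omega=\T^n$. We have $\|W_j\|_{C^k}\leq Cr_j^\alpha$ and
$$
\sum_j|D^kW_j(x)-D^kW_j(y)|\leq C\sum_j\min\big(r_j^\alpha,r_j^{\alpha-1}|x-y|\big)\leq C|x-y|^\alpha .
$$
Thus for any signs $\sigma_j=\pm1$ the field $\tilde u_0=u_0+\eps\sum_j\sigma_jW_j$ lies in $X$ within distance $C\eps$ of $u_0$.

Since $|L_jW_j|=1$, we can choose the signs inductively so that
$$
\Big|L_j\Big(u_0+\eps\sum_{i\leq j}\sigma_iW_i\Big)\Big|\geq\eps .
$$
Also $\sum_{i>j}|L_jW_i|\leq C\sum_{l\geq1}q^{l\alpha}\leq1/2$ if $q$ is small. Hence $|L_j\tilde u_0|\geq\eps/2$ for all $j$. Any $(x,\theta)$ is the limit of a subsequence of $(x_j,\theta_j)$, and replacing $\theta_j$ by $\theta$ changes $L_j\tilde u_0$ by $O(|\theta_j-\theta|^\alpha)$. Therefore $m(\tilde u_0)\geq\eps/2$.
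\end{proof}

\begin{proof}[Proof of Corollary \ref{Borel}]
The given open set contains a ball $B$ on which $m\geq c>0$. The solutions issuing from $B$ are at mutual distances at least $c$. So every subset of $B$ is the preimage in $B$ of an open set, namely of the open $c/2$-neighborhood of its image. This applies in particular to a non-Borel subset of a line segment in $B$.
\end{proof}

\section{The space $Y$}\label{sec:Y}

We first show that $\mathcal R$ is detected by any family of diffeomorphisms which can move a single point as required.

\begin{lem}\label{match}
Given $F\in C^{0,\alpha}(\Ob)$ there are $x_j\in\Omega$ and $\phi_j\to e$ with the following property. If $\psi_j\to e$ and $\psi_j(x_j)=\phi_j(x_j)$, possibly along a subsequence, then $\mathcal R(F)\leq\liminf_j[F\circ\psi_j-F]_\alpha$.
\end{lem}

\begin{proof}
Choose $\phi_j\to e$ and $x_j\neq y_j$ in $\Omega$ such that the H\"older quotient of $F\circ\phi_j-F$ at $x_j,y_j$ tends to $\mathcal R(F)$. Since $\phi_j-\psi_j$ vanishes at $x_j$ and tends to zero in $C^1$, we have $|\phi_j(y_j)-\psi_j(y_j)|=o(|x_j-y_j|)$. So replacing $\phi_j$ by $\psi_j$ changes the quotient by $o(1)$.
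\end{proof}

When there is no boundary we may take the $\psi_j$ to be translations, and so
\begin{equation}\label{transl}
\mathcal R(F)=\limsup_{h\to0}\,[F(\cdot+h)-F]_\alpha\qquad\text{if }\Omega=\R^n\text{ or }\T^n .
\end{equation}

Now let $\Omega$ be bounded. Let $d$ be a smooth function on $\Ob$ which is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$. Applying $\phi$ and $\phi^{-1}$ to shortest segments to the boundary shows that
\begin{equation}\label{ratio}
(d\circ\phi)/d\to1\quad\text{uniformly in $\Omega$ as }\phi\to e .
\end{equation}
For a $C^1$ vector field $V$ tangent to the boundary define its \emph{conormal value} at $x_0\in\Ob$ to be
$$
V(x_0)\quad\text{if }x_0\in\Omega,\qquad
\big(V(x_0),\ \nu\cdot DV(x_0)\nu\big)\in T_{x_0}\partial\Omega\times\R\quad\text{if }x_0\in\partial\Omega .
$$
In both cases it lies in a space of dimension $n$, the fiber of Melrose's $b$-tangent bundle \cite{Me}. By a \emph{path} we mean the flow $\Phi_s$, with $\Phi_0=e$, of a tangent vector field $V(s)$ which is defined for small $|s|$ and continuous in $s$ with values in $C^1(\Ob)$. We call $V(0)$ its initial velocity.

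\begin{lem}\label{frame}
Let $\Omega$ be bounded, $F\in C^{0,\alpha}(\Ob)$ and $\delta\geq0$. Suppose that for every $x_0\in\Ob$ there are $n$ paths $\Phi^1,\dots,\Phi^n$ whose initial velocities have linearly independent conormal values at $x_0$ and which satisfy
$$
\limsup_{s\to0}\,[F\circ\Phi^i_s-F]_\alpha\leq\delta .
$$
Then $\mathcal R(F)\leq n\delta$.
\end{lem}

\begin{proof}
Take $x_j$ and $\phi_j$ from Lemma \ref{match}. We may assume that $x_j\to x_0$. If $x_0\in\Omega$ let $\kappa(x)=x$. If $x_0\in\partial\Omega$ let $\kappa(x)=(\pi(x),\log d(x))$, where $\pi(x)\in\R^{n-1}$ denotes local coordinates of the boundary point nearest to $x$. The map $\kappa$ is injective on the points of $\Omega$ near $x_0$. By \eqref{ratio} we have $h_j=\kappa(\phi_j(x_j))-\kappa(x_j)\to0$.

Let $V^i(s)$ generate the path $\Phi^i$ associated with $x_0$. The function $D\kappa(x)V^i(s,x)$ has a limit $l_i$ as $(s,x)\to(0,x_0)$. This is clear for interior $x_0$. For $x_0\in\partial\Omega$, note that $V^i\cdot\nabla d$ is of class $C^1$ and vanishes on the boundary. Therefore $(V^i\cdot\nabla d)/d$ tends to $\nu\cdot DV^i(0,x_0)\nu$. By hypothesis the matrix $L$ with columns $l_i$ is invertible.

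For small $s\in\R^n$ set $\Psi_s=\Phi^1_{s_1}\circ\dots\circ\Phi^n_{s_n}$. Integrating along the $n$ successive trajectories gives
$$
\kappa(\Psi_s(x))-\kappa(x)=Ls+R(s,x),
$$
where $R$ is continuous and $|L^{-1}R(s,x)|\leq|s|/2$ for $x$ near $x_0$ and small $s$. For large $j$ the map $s\mapsto L^{-1}(h_j-R(s,x_j))$ sends the closed ball of radius $2|L^{-1}h_j|$ into itself. By Brouwer's theorem it has a fixed point $s^j$. Then $\psi_j=\Psi_{s^j}$ satisfies $\psi_j(x_j)=\phi_j(x_j)$ and $\psi_j\to e$. Telescoping and \eqref{c0} give $\limsup_j[F\circ\psi_j-F]_\alpha\leq n\delta$, and Lemma \ref{match} applies.
\end{proof}

Smooth tangent fields realize all conormal values. At a boundary point, cut off the coordinate fields $\partial_{\pi_1},\dots,\partial_{\pi_{n-1}}$ and $d\,\partial_d$. Hence in a bounded domain
\begin{equation}\label{smoothflows}
\mathcal R(F)\leq n\,\sup_\zeta\ \limsup_{s\to0}\,[F\circ\zeta_s-F]_\alpha ,
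\end{equation}
where the supremum is over the flows of smooth tangent fields.

\begin{proof}[Proof of Theorem \ref{space}]
In every domain $\mathcal R(F)\leq2\lambda(F)$. Indeed, for pairs with $|x-y|\leq r$ we estimate $F\circ\phi$ and $F$ separately. The other pairs contribute at most $2[F]_\alpha\|\phi-e\|_\infty^\alpha r^{-\alpha}$. Thus $X\cap c^{k,\alpha}\subset Y$.

Suppose there is no boundary. Compare $F(x+z)-F(x)$ with the average of the increments $F(x+(i+1)z)-F(x+iz)$ over $0\leq i<K$. This gives
$$
\frac{|F(x+z)-F(x)|}{|z|^\alpha}\leq K^{\alpha-1}[F]_\alpha+\sup_{|h|\leq K|z|}[F(\cdot+h)-F]_\alpha .
$$
Letting $z\to0$ and then $K\to\infty$ we get $\lambda(F)\leq\mathcal R(F)$. This proves (i).

The criterion in (ii) follows from \eqref{c4} and \eqref{smoothflows}. For the last assertion let $1\leq\tau\leq2$ and define
$$
f_\tau=\operatorname{Re}d^{\,k+1+\alpha+i\tau},\qquad u_\tau=(\partial_2f_\tau,-\partial_1f_\tau,0,\dots,0)\in X .
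$$
The function $F=D^ku_\tau$ has the form $\operatorname{Re}(B\,d^{\alpha+i\tau})$ with $B$ smooth on $\Ob$. Let $G=F\circ\phi-F$. By \eqref{ratio} we have $|DG|\leq Cd^{\alpha-1}$ and $|G|\leq\eps d^\alpha$, where $\eps>0$ tends to zero as $\phi\to e$. If $|x-y|\leq\sqrt\eps\,d(x)$, the first bound gives $|G(x)-G(y)|\leq C\eps^{(1-\alpha)/2}|x-y|^\alpha$. Otherwise the second gives $|G(x)-G(y)|\leq C\eps^{1-\alpha/2}|x-y|^\alpha$. Hence $u_\tau\in Y$.

Let $x_0\in\partial\Omega$ be a point where the first coordinate is minimal, so that $\nabla d(x_0)$ is the first basis vector $\mathbf e_1$. Then $D^ku_\tau(x_0)=0$ and the second component of $u_\tau$ satisfies
$$
r^{-\alpha}\partial_1^ku_\tau^2(x_0+r\mathbf e_1)=-\operatorname{Re}(c_\tau r^{i\tau}),\qquad c_\tau=\prod_{j=1}^{k+1}(j+\alpha+i\tau),
$$
for small $r>0$. Since $|c_\tau|\geq1$, we have $u_\tau\notin c^{k,\alpha}$. Taking the mean square in the variable $\log r$ shows that $[D^k(u_\tau-u_{\tau'})]_\alpha\geq1$ for $\tau\neq\tau'$. So $Y$ is nonseparable.
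\end{proof}

\section{Local well-posedness in $Y$}\label{sec:wp}

Throughout this section $F(t)=D^ku(t)$.

\begin{prop}\label{prop}
For $0\leq t\leq T$ we have $C^{-1}\varrho(u_0)\leq\varrho(u(t))\leq C\varrho(u_0)$.
\end{prop}

\begin{proof}
By time reversal it is enough to prove the second inequality. Let $\zeta$ be the time $s$ map of a smooth tangent field, or a translation by $h$ if there is no boundary. Let $s\to0$ or $h\to0$. Apply part 2 of Lemma \ref{stab} with $v=u$, so that $\phi_t=\eta_t\circ\zeta\circ\eta_t^{-1}$. Using \eqref{c4} at time $0$ we get
$$
\|\phi_t-e\|_{k,\alpha}+\|u(t)\circ\phi_t-u(t)\|_{k,\alpha}\leq C\varrho(u_0)+o(1),
$$
with $C$ independent of the field. By \eqref{c3} the same bound holds for $[F(t)\circ\phi_t-F(t)]_\alpha$. The function $G=F(t)\circ\eta_t$ satisfies
$$
G\circ\zeta-G=(F(t)\circ\phi_t-F(t))\circ\eta_t .
$$
Hence \eqref{transl} or \eqref{smoothflows} gives $\mathcal R(G)\leq C\varrho(u_0)$. Finally, $D\eta_t^{\pm1}$ are uniformly continuous, so $\phi\to e$ implies $\eta_t^{-1}\circ\phi\circ\eta_t\to e$. This gives $\mathcal R(F(t))\leq C\mathcal R(G)$.
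\end{proof}

\begin{prop}\label{upper}
Let $v_0^j\to u_0$ in $X$ and $t_j\to t$ in $[0,T]$. Then
$$
\limsup_{j\to\infty}\|v^j(t_j)-u(t_j)\|_{k,\alpha}\leq\varrho(u(t)),\qquad
\limsup_{j\to\infty}\|u(t_j)-u(t)\|_{k,\alpha}\leq\varrho(u(t)).
$$
\end{prop}

\begin{proof}
Let $\chi_j=\eta_t\circ\eta_{t_j}^{-1}$, so that $\chi_j\to e$. By \eqref{transport} we have $F(t_j)=F(t)\circ\chi_j+o(1)$ in $C^{0,\alpha}$. Since $u$ is continuous in $C^k$, this gives the second inequality.

By Lemma \ref{life} and part 2 of Lemma \ref{stab} with $\zeta=e$, there are $\psi_j$ with $\|\psi_j-e\|_{k,\alpha}\to0$ and $v^j(t_j)=u(t_j)\circ\psi_j+o(1)$ in $C^{k,\alpha}$. By \eqref{c4} and \eqref{c0},
\begin{align*}
\|v^j(t_j)-u(t_j)\|_{k,\alpha}&=[F(t_j)\circ\psi_j-F(t_j)]_\alpha+o(1)\\
&\leq[F(t)\circ\chi_j\circ\psi_j\circ\chi_j^{-1}-F(t)]_\alpha+o(1).
\end{align*}
As $\chi_j\circ\psi_j\circ\chi_j^{-1}\to e$, the first inequality follows.
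\end{proof}

These two propositions prove the upper bound in \eqref{jump}. By compactness of $[0,T]$ they also show that (a) implies (c), and that $u\in C([0,T],Y)$ when $u_0\in Y$. Clearly (c) implies (b). In view of Proposition \ref{prop}, it remains only to bound $\mathcal J_T(u_0)$ from below.

\section{Proof of Theorem \ref{main}: discontinuity at a fixed time}\label{sec:lower}

In this section $F=D^ku(T)$. If $\Omega=\R^n$ or $\T^n$ and $h\in\R^n$, then $u(t,x-th)+h$ is the solution with data $u_0+h$. By \eqref{transl} we get $\mathcal J_T(u_0)\geq\mathcal R(F)$, which completes the proof in these cases.

For the general argument let $\delta>\mathcal J_T(u_0)$. Choose an open ball $U\subset X$ about $u_0$ such that the solutions with data in $U$ are uniformly bounded on an interval extending beyond $T$ and
\begin{equation}\label{U}
\|S_Tv_0-u(T)\|_{k,\alpha}\leq\delta\qquad\text{for all }v_0\in U .
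\end{equation}
For $v_0\in U$ the maps $\Phi^v_s=\xi_{T+s}\circ\xi_T^{-1}$ form a path with initial velocity $v(T)$.

\begin{lem}\label{scaling}
If $v_0\in U$ and $s$ is so small that $(1+s/T)v_0\in U$, then
$$
[F\circ\Phi^v_s-F]_\alpha\leq2\delta+C|s| .
$$
\end{lem}

\begin{proof}
By the scaling symmetry, $S_T((1+s/T)v_0)=(1+s/T)\,v(T+s)$. So \eqref{U} gives $\|v(T+s)-u(T)\|_{k,\alpha}\leq\delta+C|s|$. Now write
\begin{align*}
F\circ\Phi_s^v-F={}&\big(F-D^kv(T+s)\big)\circ\Phi^v_s\\
&+\big(D^kv(T+s)\circ\Phi_s^v-D^kv(T)\big)+\big(D^kv(T)-F\big)
\end{align*}
and apply \eqref{c0}, \eqref{transport} and \eqref{U}.
\end{proof}

To use Lemma \ref{frame} we have to steer $v(T)$ and its gradient at a point while keeping $v_0$ in $U$. It is not enough to perturb $u(T)$ and solve backward, since $S_{-T}$ may be discontinuous. We therefore solve backward and then smooth the resulting perturbation of the data, in the spirit of Bona and Smith \cite{BS}.

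\begin{lem}\label{steer}
Let $\psi_\rho\in X$, $0<\rho<1$, be smooth fields with $\|\psi_\rho\|_{C^j}\leq C_j\rho^{1-j}$ for all $j\geq0$. There are $A=A(\rho)>0$ and data $v_0^\rho\to u_0$ in $X$ such that
$$
S_Tv_0^\rho=u(T)+A(\psi_\rho+E_\rho),\qquad \rho^{-1}\|E_\rho\|_\infty+\|DE_\rho\|_\infty\to0
$$
as $\rho\to0$. The number $A$ and the rates of convergence depend on the family $\psi_\rho$ only through the constants $C_j$.
\end{lem}

\begin{proof}
Set
$$
\beta=\frac\alpha2,\qquad\mu=\frac{\alpha^2}2,\qquad\eps=\rho^{1+\mu},\qquad
A=\begin{cases}\rho^{\alpha+\mu}&\text{if }k=1,\\ \rho^{2k}&\text{if }k\geq2.\end{cases}
$$
Choose $0<\gamma<\mu$ so small that
\begin{equation}\label{gamma}
\mu(\beta-\gamma)>\gamma,\qquad(1+\alpha+\mu)(\alpha-\gamma)>\alpha+\mu .
\end{equation}
This is possible because both inequalities hold at $\gamma=0$.

By interpolation $\|A\psi_\rho\|_{k,\alpha}\leq CA\rho^{1-k-\alpha}\to0$. By Lemma \ref{life}, applied backward, the solution $z$ with $z(T)=u(T)+A\psi_\rho$ exists on $[0,T]$ with a bound independent of small $\rho$. Let $w=z(0)-u_0$. We claim that
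\begin{equation}\label{w}
\|w\|_{1,\beta}\leq CA\rho^{-\beta}.
\end{equation}
This follows from part 3 of Lemma \ref{stab}. If $k=1$, the additional term $C(A\rho^{1-\gamma})^{\alpha-\beta}$ is also at most $CA\rho^{-\beta}$, because
$$
(1+\alpha+\mu-\gamma)\frac\alpha2\geq\frac\alpha2+\frac{\alpha^2}2=\alpha+\mu-\beta .
$$

Let $\Lambda_\eps w$ be the convolution of $w$ with an even mollifier at scale $\eps$. In a bounded domain we first extend $w$ to $C^{1,\beta}(\R^n)$, then mollify, restrict to $\Omega$ and apply $I-Q$. Since $(I-Q)w=w$, in all cases $\Lambda_\eps w\in X$ and
\begin{align*}
\|\Lambda_\eps w\|_{k,\alpha}&\leq C\eps^{1+\beta-k-\alpha}\|w\|_{1,\beta},\\
\|\Lambda_\eps w-w\|_{j,\gamma}&\leq C\eps^{1+\beta-j-\gamma}\|w\|_{1,\beta},\qquad j=0,1 .
\end{align*}
Define $v_0^\rho=u_0+\Lambda_\eps w$. By \eqref{w},
$$
\|v_0^\rho-u_0\|_{k,\alpha}\leq CA\rho^{-\beta-(1+\mu)(k-1+\beta)} .
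$$
The total power of $\rho$ is $\mu(1-\beta)>0$ if $k=1$, and it is at least $k/2$ if $k\geq2$. So $v_0^\rho\to u_0$ in $X$, and the solutions $v^\rho$ are uniformly bounded on $[0,T]$.

Next, by \eqref{w} and the first inequality in \eqref{gamma},
$$
\|v_0^\rho-z(0)\|_{j,\gamma}\leq CA\rho^{1-j}\rho^{\mu(\beta-\gamma)-\gamma}=o(A\rho^{1-j}),\qquad j=0,1 .
$$
Part 1 of Lemma \ref{stab} gives $\|v^\rho(T)-z(T)\|_{0,\gamma}=o(A\rho)$. Part 3, with $\gamma$ in place of $\beta$, gives $\|v^\rho(T)-z(T)\|_{1,\gamma}=o(A)$. Here, if $k=1$, we used that $(A\rho)^{\alpha-\gamma}=o(A)$ by the second inequality in \eqref{gamma}. The lemma follows with $E_\rho=A^{-1}(v^\rho(T)-z(T))$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\Omega$ be bounded and let $x_0\in\Ob$. We claim that the conormal values at $x_0$ of the fields $S_Tv_0$, $v_0\in U$, span the whole $n$-dimensional space. Suppose not. Then there is a nonzero functional
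$$
\ell(V)=b\cdot V(x_0)+c\,\nu\cdot DV(x_0)\nu
$$
which vanishes on $S_T(U)$. Here $b$ is tangent to the boundary if $x_0\in\partial\Omega$, and the second term is absent ($c=0$) if $x_0\in\Omega$.

Let $\theta=b/|b|$ if $b\neq0$, and otherwise let $\theta$ be any unit tangent vector. If $x_0\in\partial\Omega$, set $\omega=\nabla d(x_0)$ and $d_0=d$. If $x_0\in\Omega$, let $\omega$ be a unit vector orthogonal to $\theta$ and set $d_0(x)=\omega\cdot(x-x_0)$. Take $\varphi\in C_c^\infty(\R^n)$ with $\varphi(0)=\partial_\theta\varphi(0)=1$ and define, for small $\rho$,
\begin{equation}\label{psi}
f_\rho(x)=\rho\,d_0(x)\,\varphi\Big(\frac{x-x_0}\rho\Big),\qquad
\psi_\rho=(\partial_\omega f_\rho)\,\theta-(\partial_\theta f_\rho)\,\omega .
\end{equation}
This field is divergence free. It is tangent to the boundary, because $f_\rho$ vanishes there and so $\nabla f_\rho$ is parallel to $\nu$. Since $|d_0|\leq C\rho$ on the support of $f_\rho$, we have $\|\psi_\rho\|_{C^j}\leq C_j\rho^{1-j}$. Using $d_0(x_0)=0$, $\nabla d_0(x_0)=\omega$ and $D^2d_0(x_0)\omega=0$ we compute
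$$
\psi_\rho(x_0)=\rho\,\theta,\qquad\omega\cdot D\psi_\rho(x_0)\,\omega=-1 .
$$
For small $\rho$ the data $v_0^\rho$ of Lemma \ref{steer} lie in $U$, and therefore
$$
0=A^{-1}\big(\ell(S_Tv_0^\rho)-\ell(S_Tu_0)\big)=\rho|b|-c+|b|\,o(\rho)+|c|\,o(1).
$$
Letting $\rho\to0$ gives $c=0$. Dividing by $\rho$ then gives $b=0$. This contradiction proves the claim.

By the claim and Lemma \ref{scaling}, the hypothesis of Lemma \ref{frame} holds with $2\delta$ in place of $\delta$. Hence $\varrho(u(T))\leq2n\delta$. Letting $\delta\downarrow\mathcal J_T(u_0)$ gives the lower bound in \eqref{jump}. Together with Proposition \ref{prop} it shows that (b) implies (a).
\end{proof}

\section{Appendix: Finite energy and zero mean data}

Galilean boosts are also excluded if one requires finite energy on $\R^n$ or zero mean on $\T^n$. This does not change the answer. Let $X_0$ be either $X\cap L^2(\R^n)$ with the sum of the two norms, or the subspace of fields of zero mean on $\T^n$.

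\begin{theorem}
Let $u_0\in X_0$ and $0<T<T(u_0)$. Then $S_T$ is continuous at $u_0$ in $X_0$ if and only if $u_0\in c^{k,\alpha}$. The same is true of the solution map from $X_0$ to $L^\infty([0,T],X_0)$.
\end{theorem}

\begin{proof}
It is classical that $X_0$ is invariant and that $\|v(t)-u(t)\|_{L^2}\leq C\|v_0-u_0\|_{L^2}$. So sufficiency follows from Theorems \ref{main} and \ref{space}.

Suppose that $S_T$ is continuous at $u_0$ in $X_0$ and let $\delta>0$. Choose a ball $U\subset X_0$ as in \eqref{U} and let $U'$ be the concentric ball of half the radius. Lemma \ref{scaling} holds for all $v_0\in U'$ and $|s|\leq s_0$, with $s_0>0$ independent of $v_0$.

Use the interior fields \eqref{psi}, periodized on $\T^n$, with an arbitrary center $x$ and with $\theta=\mathbf e_i$. They belong to $X_0$. The data constructed in Lemma \ref{steer} then belong to $X_0$ as well and satisfy
$$
\|v_0^\rho-u_0\|_{L^2}\leq\|w\|_{L^2}\leq C\|A\psi_\rho\|_{L^2}\to0 .
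$$
All estimates are uniform in $x$. So we can fix $\rho$, and with it $\sigma=A\rho$, such that for every $x$ and $i$ there is a solution $v^{i,x}$ with data in $U'$ and
$$
|v^{i,x}(T,x)-u(T,x)-\sigma\mathbf e_i|\leq\frac\sigma{4n}.
$$
For $s\in\R^n$ let $\Psi^x_s$ be the composition of the $n$ maps $\Phi^{v^{i,x}}_{s_i}\circ\Phi^u_{-s_i}$. The velocities are uniformly Lipschitz in space and time. Hence
$$
|\Psi_s^x(x)-x-\sigma s|\leq\frac\sigma4|s|+C|s|^2\leq\frac\sigma2|s|
$$
for small $s$, uniformly in $x$. Take $x_j$ and $\phi_j$ from Lemma \ref{match} for $F=D^ku(T)$. As in Lemma \ref{frame}, Brouwer's theorem gives $s^j\to0$ with $\Psi^{x_j}_{s^j}(x_j)=\phi_j(x_j)$, and $\Psi^{x_j}_{s^j}\to e$. Lemmas \ref{match} and \ref{scaling} yield $\varrho(u(T))\leq4n\delta$. Since $\delta$ is arbitrary, Proposition \ref{prop} and Theorem \ref{space} give $u_0\in c^{k,\alpha}$.
\end{proof}

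\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II}, Comm. Pure Appl. Math. \textbf{12} (1959) and \textbf{17} (1964).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BF} C. Bardos and U. Frisch, \emph{Finite-time regularity for bounded and unbounded ideal incompressible fluids using H\"older estimates}, Lecture Notes in Math. \textbf{565}, Springer, 1976.

\bibitem{BS} J. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975).

\bibitem{BL} J. Bourgain and D. Li, \emph{Galilean boost and non-uniform continuity for incompressible Euler}, Comm. Math. Phys. \textbf{372} (2019).

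\bibitem{Ch} J.-Y. Chemin, \emph{Perfect incompressible fluids}, Oxford University Press, 1998.

\bibitem{CS} A. Cheskidov and R. Shvydkoy, \emph{Ill-posedness of the basic equations of fluid dynamics in Besov spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \emph{The pullback equation for differential forms}, Birkh\"auser, 2012.

\bibitem{EM} D. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970).

\bibitem{GLY} Z. Guo, J. Li and Z. Yin, \emph{Local well-posedness of the incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the Navier--Stokes equations}, J. Funct. Anal. \textbf{276} (2019).

\bibitem{HM} A. Himonas and G. Misio{\l}ek, \emph{Non-uniform dependence on initial data of solutions to the Euler equations of hydrodynamics}, Comm. Math. Phys. \textbf{296} (2010).

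\bibitem{In} H. Inci, \emph{On the regularity of the solution map of the incompressible Euler equation}, Dyn. Partial Differ. Equ. \textbf{12} (2015).

\bibitem{Ka} T. Kato, \emph{On the smoothness of trajectories in incompressible perfect fluids}, Contemp. Math. \textbf{263}, Amer. Math. Soc., 2000.

\bibitem{LY} J. Li and Y. Yu, \emph{Ill-posedness in $B^s_{p,\infty}$ of the Euler equations: Non-continuous dependence}, arXiv:2509.12619.

\bibitem{Me} R. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{MVY} G. Misio{\l}ek, X.-T. Vu and T. Yoneda, \emph{Regularity of solution maps of the generalized surface quasi-geostrophic equations}, arXiv:2603.12944.

\bibitem{MY} G. Misio{\l}ek and T. Yoneda, \emph{Continuity of the solution map of the Euler equations in H\"older spaces and weak norm inflation in Besov spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4709--4730.

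\bibitem{Mo} C. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\end{thebibliography}

\end{document}
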